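\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Exa}[theorem]{Example}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Gas}{\Gamma^\star}
\newcommand{\Det}{{\bf Det}}
\newcommand{\BK}{{\bf B}(K)_\omega}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\proo}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\medskip}

\title{{\bf The Determinacy of Games\\ with an Arbitrary Non-Regular Test}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that any non-regular test can replace the counter in Finkel's theorem, which equates the determinacy of $1$-counter Gale-Stewart games with the existence of $0^\sharp$. For every non-regular language $K$, the games specified by real-time B\"uchi automata with oracle $K$ are all determined if and only if $K^\sharp$ exists. One automaton witnesses this for all $K$ over a given alphabet. The equivalence also holds for every storage that cannot degenerate into a finite memory, such as an infinite finitely generated group, or a one-way tape carrying a word that is not ultimately periodic. Finally, for a completely arbitrary storage $K$, we prove that determinacy holds in ${\bf L}[K]$ if and only if all the accepted $\om$-languages are Borel.
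\end{abstract}

\section{Introduction}

In the Gale-Stewart game $G(A)$, two players take turns writing letters, and the first one tries to make the resulting infinite word belong to $A$. Martin proved in ZFC that one of them has a winning strategy whenever $A$ is Borel, see \cite{Kec}. The same assertion for effective analytic sets is a large cardinal hypothesis: by results of Martin \cite{Mar} and Harrington \cite{Har}, it holds exactly when $0^\sharp$ exists.

In Computer Science the set $A$ is a specification given by a machine. B\"uchi and Landweber \cite{BL} solved the games given by finite automata, and Walukiewicz \cite{Wal} those given by deterministic pushdown automata. Finkel \cite{Fin13} discovered that for non-deterministic real-time B\"uchi automata with one counter, determinacy is already equivalent to the existence of $0^\sharp$. He later obtained the same equivalence for $2$-tape automata, and for one particular automaton of either kind \cite{Fin16}. There is an analogue for Wadge games between Petri net languages \cite{FS}, and Li and Tanaka \cite{LT} studied pushdown games with weaker acceptance conditions. For decidability questions about games over more general storage mechanisms, see \cite{SZ}.

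The known equivalences with $0^\sharp$ depend on the particular storage, since computations are coded by blocks whose lengths the automaton can compare. One might hope that a test unrelated to counting would extend B\"uchi automata while keeping determinacy provable in ZFC. In this paper we study all tests at once.

We describe a storage by the language $K$ of the sequences of instructions after which its test succeeds. No effectivity assumption is made on $K$. Our results are the following.

\begin{enumerate}
\item Give a real-time B\"uchi automaton a write-only query tape, erased after each query, and an oracle $K$. If $K$ is regular, the games are regular and hence determined. For \emph{every} non-regular $K$, their determinacy is equivalent to the existence of $K^\sharp$. A single automaton, independent of $K$, suffices (Theorem \ref{oracle}).
\item More generally, the equivalence holds for every storage that cannot degenerate into a finite memory, even if it cannot be erased (Theorem \ref{main}). Finkel's theorem on Gale-Stewart games is the case of a counter.
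\item Suppose that the storage is observed only through fatal errors, and can always return to its initial content before an error. Then either all accepted languages are Borel, or the same equivalence holds. A combinatorial criterion separates the two cases (Theorem \ref{fatal}).
\item For every storage $K$, determinacy holds in ${\bf L}[K]$ if and only if all accepted languages are Borel (Theorem \ref{general}). So for a recursive storage, ZFC proves determinacy only when it proves that Borel determinacy applies.
\end{enumerate}

The proof has two parts. First we show that with any non-regular test the players can force each other to obey arbitrary recursive rules. We borrow from Zetzsche, Kuske and Lohrey \cite{ZKL} the idea of representing integers by Myhill-Nerode classes, and from \cite{Fin13} the idea of making Player 2 responsible for errors that the automaton can detect. Then we embed a binary tree in the storage, so that a run can pass from one branch to another in only one lexicographic direction. Skrzypczak \cite{Skr} used a coding of this kind for one blind counter. We obtain it for a general storage by means of homing experiments, which go back to Moore \cite{Moo}.

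Section 2 fixes the notions we use. Results 1 and 2 are proved in Section 3, and results 3 and 4 in Section 4. Section 5 states what remains open.

\section{Recall of some notions}

Alphabets are finite and non-empty, and $\lambda$ is the empty word. For a word $x$, we write $x(n)$ for its $n$-th letter and $x[n]$ for its prefix of length $n$. Binary words of equal length are ordered lexicographically, with $0<1$. The \emph{quotients} of a language $K$ are the languages $u^{-1}K=\{v\mid uv\in K\}$. A language is regular iff it has finitely many quotients.

We use a concrete form of the automata with storage of \cite{EH}. Let $K\subseteq\Gas$ and $\Lambda=\Ga\times\{0,1\}$. An \emph{annotation} of $g_1\ldots g_n\in\Gas$ is a word $(g_1,b_1)\ldots(g_n,b_n)\in\Lambda^\star$. It is a \emph{trace} of $K$ if, for each $i$, we have $b_i=1$ iff $g_1\ldots g_i\in K$. The set of traces is denoted $\Tr(K)$.

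\begin{defi}
A $K$-automaton is a tuple $\mathcal A=(Q,\Si,\Delta,q_0,F)$, where $Q$ is finite, $q_0\in Q$, $F\subseteq Q$ and $\Delta\subseteq Q\times\Si\times(\Lambda\cup\{\lambda\})\times Q$. A run on $x\in\Si^\om$ is a sequence of transitions $(q_{n-1},x(n),t_n,q_n)_{n\geq1}$ such that every $t_1\ldots t_n$ is a trace of $K$. It is accepting if $q_n\in F$ for infinitely many $n$. The set of words with an accepting run is $L(\mathcal A)$, and $\BK$ is the class of these $\om$-languages.
\end{defi}

Thus the automaton works in real time. It may append a letter to a write-only tape, and it then learns whether the content of the tape is in $K$.

The class $\BK$ contains the regular $\om$-languages, and only these if $K$ is regular. It is closed under finite union. It is also closed under \emph{padding}: if $L\subseteq\Si^\om$ is in $\BK$ and $\Si\subseteq\Si'$, then so is the set of $\om$-words over $\Si'$ whose letters from $\Si$ form an infinite word belonging to $L$. Indeed the automaton can idle on the new letters and count accepting states only after old ones.

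\begin{defi}
The language $K$ is persistent if there is a word $u$ such that none of the quotients $(uv)^{-1}K$, $v\in\Gas$, is regular.
\end{defi}

\begin{Exa}\label{ex}\rm The following languages are persistent, with $u=\lambda$.

(a) \emph{A counter.} Let $\Ga=\{+,-\}$, where a decrement has no effect at zero, and let $K$ be the set of sequences leading from zero to zero. Every value can be reached from every other, and distinct values give distinct quotients. Here $\BK$ is the class accepted by real-time $1$-counter B\"uchi automata.

(b) \emph{A group.} Let $K$ be the word problem of an infinite finitely generated group, over a symmetric set of generators. The same argument applies, even to a torsion group.

(c) \emph{A fixed tape.} Let $w\in\{0,1\}^\om$ not be ultimately periodic, and let $K=\{a^n\mid w(n)=1\}$. A $K$-automaton is a finite automaton with an additional one-way head on $w$.

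(d) \emph{An oracle.} For $K\subseteq\Gas$ and a new letter $\$$, put $\widehat K=(\Gas\$)^\star K\$$. Writing $\$$ asks whether the word written since the previous query is in $K$. We call $\widehat K$-automata \emph{automata with oracle $K$}, and put ${\bf O}(K)_\om={\bf B}(\widehat K)_\om$. For every $v$ we have $(v\$)^{-1}\widehat K\cap\Gas\$=K\$$. Hence $\widehat K$ is persistent whenever $K$ is non-regular.
\end{Exa}

We identify $K$ with a real. Then $\Si^1_1(K)$ is the class of sets that are effectively analytic relative to $K$, and clearly $\BK\subseteq\Si^1_1(K)$. For every $A\subseteq X^\om$ in $\Si^1_1(K)$ there is a non-empty tree $T$ on $X\times\om$, recursive in $K$, such that $x\in A$ iff the tree
$$T_x=\{\nu\in\om^{<\om}\mid (x[|\nu|],\nu)\in T\}$$
has an infinite branch.

In Section 4 we use the following classical facts, see \cite{Kec}. The well-founded trees of rank at most a given countable ordinal form a Borel set. The ranks in an analytic set of well-founded trees are bounded below $\om_1$ (boundedness). A tree has a strictly monotone map into a well-founded tree $T'$ iff it is well-founded of rank at most that of $T'$. The projection of a Borel set with countable sections is Borel (Lusin-Novikov). For ${\bf L}[K]$, $K^\sharp$ and Shoenfield's absoluteness theorem, see \cite{Kan}. When $K$ is recursive, $K^\sharp$ exists iff $0^\sharp$ exists. All results below are theorems of ZFC.

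\section{Gale-Stewart games with a non-regular test}

We begin with the games, including a variant with rules.

\begin{defi}
Let $L\subseteq\Si^\om$. In $G(L)$, Players 1 and 2 alternately choose letters of $\Si$, Player 1 starting. She wins if the word obtained is in $L$, and otherwise he wins. A game is determined if some player has a winning strategy, and $\Det(\mathcal C)$ says that $G(L)$ is determined for all $L\in\mathcal C$.

A system of rules is a function $\rho$ assigning to each $w\in\Si^\star$ a player and a non-empty subset of $\Si$. In the game $G(\rho,L)$, when $w$ has been written, that player chooses the next letter in that subset. The winning condition is unchanged.

A game $G'$ simulates a game $G$ if every player who has a winning strategy in $G'$ also has one in $G$.
\end{defi}

Simulation is transitive, and a game simulated by a determined game is determined.

\begin{theorem}[Martin \cite{Mar}, Harrington \cite{Har}]\label{MH}
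For every real $z$, $\Det(\Si^1_1(z))$ holds iff $z^\sharp$ exists.
\end{theorem}

Harrington's proof uses one game, and relativizes uniformly. That is, one $\Si^1_1$ formula defines from each $z$ a set $H_z\subseteq\{0,1\}^\om$ such that the determinacy of $G(H_z)$ implies the existence of $z^\sharp$. The unrelativized set is used in \cite{Fin16}. We need this addition only for the last assertion of Theorem \ref{oracle}.

Our first result says that any non-regular test can enforce recursive rules.

\begin{Pro}\label{rules}
Let $K$ be non-regular, let $L\in\BK$, and let $\rho$ be a system of rules recursive in $K$. Then $G(\rho,L)$ is simulated by $G(L')$ for some $L'\in\BK$.
\end{Pro}

Removing $\lambda$ from $K$ affects neither the traces nor the hypotheses, so we assume $\lambda\notin K$ until this proposition is proved.

We use an intermediate kind of game. A \emph{program} $\Pi$ is a finite directed graph with vertex set $V$ and an initial vertex. It has finitely many \emph{registers}, which hold words over $\Ga$ and are initially empty, and finitely many \emph{counters}, initially zero. Each vertex is one of the following:
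\begin{itemize}
\item a choice vertex, at which a specified player chooses a successor;
\item an instruction with one successor, which empties a register, appends a given letter to a register, or exchanges two registers;
\item a test ``$r\in K$?'' of a register $r$, with two distinct successors;
\item a counter vertex, of the form ``increment $z$ and go to $v$'' or ``if $z=0$ go to $v$, else decrement $z$ and go to $v'$''.
\end{itemize}
Every vertex has a successor, so the players' choices produce an infinite path. For $W\subseteq V^\om$, Player 1 wins the game $G(\Pi,W)$ if this path is in $W$.

\begin{lem}\label{counters}
Let $K$ be non-regular and $W\in\BK$. Then $G(\Pi,W)$ is simulated by a game $G(\Pi',W')$, where $\Pi'$ has no counters and $W'\in\BK$.
\end{lem}

\proo Write $u\equiv u'$ if $u^{-1}K=u'^{-1}K$, and put
$$\ell(u)=\min\{|u'| : u'\equiv u\}.$$
The function $\ell$ is unbounded because $K$ is non-regular. Also $\ell(\lambda)=0$ and $\ell(ug)\leq\ell(u)+1$ for $g\in\Ga$. Hence $\ell$ maps $\Gas$ onto $\mathbb N$. A register $r$ will represent the integer $\ell(r)$.

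We shall add pieces of program in which every cycle lies within a designated \emph{loop}. Each loop has an owner, who loses if the play stays in it forever. The owner may leave before each turn of the loop, except in \emph{sinks}, which are one-vertex loops without exit. For example, a player \emph{writes a register} as follows: the register is emptied, and then, in a loop that this player owns, he or she appends one letter of his or her choice per turn.

Call a condition on the registers \emph{arbitrable} if there is such a piece, without counters and without exit, in which, for all initial contents, Player 1 has a winning strategy if the condition is true and Player 2 has one if it is false. Arbitrable conditions are closed under negation (exchange the players), disjunction (Player 1 chooses a disjunct), and existential quantification over $\Gas$ (Player 1 writes a new register).

The condition $r\not\equiv r'$, for distinct registers, is arbitrable. In a loop that she owns, Player 1 appends the same word to both registers. Both are then tested, and she wins iff the answers differ.

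The condition $\ell(r)\leq\ell(r')$ is arbitrable too. Empty two new registers $s,s'$ and enter a loop owned by Player 2. At each turn he appends a letter to $s'$, and then Player 1 appends at most one letter to $s$. When he leaves, arbitrate the condition
$$s\equiv r\quad\mbox{or}\quad s'\not\equiv r'.$$
If $\ell(r)\leq\ell(r')$, Player 1 spells a shortest word equivalent to $r$, one letter per turn, and then appends nothing. If Player 2 leaves with $s'\equiv r'$, at least $\ell(r')$ turns have taken place, so she has finished. Hence she wins. If $\ell(r)>\ell(r')$, Player 2 spells a shortest word equivalent to $r'$ and leaves. Then $|s|<\ell(r)$, so $s\not\equiv r$ and he wins.

Since $\ell$ is onto, every property of the numbers $\ell(r)$ that is first-order definable in $(\mathbb N,\leq)$ is arbitrable. This includes $\ell(r)=0$ and $\ell(r')=\ell(r)+1$.

We now define $\Pi'$. Replace each counter $z$ by a new register $r_z$, and add an auxiliary register $r$. Each counter vertex, acting on $z$ say, becomes an idle vertex followed by this piece. Player 2 makes a \emph{proposal}: he writes $r$ and selects one of the original successors. The proposal is \emph{correct} if the original instruction, applied to the value $\ell(r_z)$, gives the value $\ell(r)$ and the selected successor. Player 1 then accepts or challenges. If she accepts, $r$ and $r_z$ are exchanged and the play goes to the selected successor. If she challenges, the play enters a piece arbitrating the condition that the proposal is incorrect.

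Let $W'$ be the union of the padding of $W$ by the new vertices and the regular set of words that eventually stay in loops owned by Player 2. Then $W'\in\BK$.

Suppose that Player 1 has a winning strategy in $G(\Pi',W')$. To play $G(\Pi,W)$, she uses it in an auxiliary play where Player 2 always makes a correct proposal, which is possible because $\ell$ is onto. The strategy never challenges, since Player 2 could then defeat it. So $\ell(r_z)$ is always the current value of $z$, and deleting the new vertices from the auxiliary play gives the real play. The former is in $W'$, so the latter is in $W$.

Suppose that Player 2 has a winning strategy. He uses it in an auxiliary play where Player 1 always accepts. The strategy completes each proposal, because he owns the writing loop. Each proposal is correct, since otherwise Player 1 could challenge and win. Again the real play is obtained by deleting the new vertices, and this time it is outside $W$. \ep

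\begin{lem}\label{tests}
If $\Pi$ has no counters and $W\in\BK$, then $G(\Pi,W)$ is simulated by $G(L')$ for some $L'\in\BK$.
\end{lem}

\proo Let Player 2 choose the successor at all test and instruction vertices. A path contains a \emph{lie} if at some test the successor does not correspond to the content of the register.

A $K$-automaton can recognize, among paths, those containing a lie. It guesses a register and a moment, which is either the start or a step at which this register is emptied. It follows the content of the register through exchanges, writes on its own tape every letter appended to that content, and remembers the last answer, initially $0$. It blocks if the content is erased. If the content is tested and the path disagrees with the remembered answer, it enters an accepting sink. Let $E$ be the language of this automaton.

Consider the game on the graph with winning set $W\cup E$. A winning strategy for Player 1 wins in particular against a truthful opponent, and the path is then in $W$. A winning strategy for Player 2 never lies and avoids $W$. So this game simulates $G(\Pi,W)$.

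To obtain alternating moves, let both players write a letter of $V$ at each step. The letter of the player in charge of the current vertex gives the next vertex; if it is not a successor, a fixed successor is used instead. The other letter is ignored. Let $L'$ be the set of plays whose path is in $W\cup E$. The path can be computed in the finite control, so $L'\in\BK$. Fixing the opponent's ignored letters turns a winning strategy in $G(L')$ into one on the graph. \ep

\noindent{\bf Proof of Proposition \ref{rules}.} Counter machines simulate Turing machines \cite{Min}, and a register can serve for the queries to $K$. So there is a program that keeps a code of the current position $w$ in a counter and repeats the following steps. It computes $\rho(w)$. It lets the designated player choose a vertex $v_a$, where $a$ is an allowed letter. It then replaces $w$ by $wa$. Let $W$ be the padding of $L$, identifying $a$ with $v_a$. The resulting game simulates $G(\rho,L)$, and Lemmas \ref{counters} and \ref{tests} apply to it. \ep

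We next describe the structure that allows a run to guess a branch of a tree.

\begin{defi}
A ladder for a prefix-closed language $P$ is a family of words $(t_s)_{s\in\{0,1\}^+}$ such that:
\begin{enumerate}
\item[(L1)] $t_{s[1]}t_{s[2]}\ldots t_s\in P$ for every $s$;
\item[(L2)] if $t_{s_1}\ldots t_{s_n}\in P$, where $|s_k|=k$ for all $k$, then $s_k\leq s_{k+1}[k]$ for all $k<n$.
\end{enumerate}
\end{defi}

\begin{lem}\label{limit}
Let $s_n\in\{0,1\}^n$ satisfy $s_n\leq s_{n+1}[n]$ for all $n$, and $s_n1\leq s_{n+1}$ for infinitely many $n$. Then there is $\beta\in\{0,1\}^\om$ with infinitely many $1$'s, each of whose prefixes is a prefix of almost all $s_n$.
\end{lem}

\proo For fixed $m$, the sequence $(s_n[m])_{n\geq m}$ is non-decreasing, hence eventually constant. The limits are the prefixes of a word $\beta$, and $s_m\leq\beta[m]$ for all $m$. Suppose that $\beta=\beta[m]0^\om$. Choose $n\geq m$ with $s_n[m]=\beta[m]$ and $s_n1\leq s_{n+1}$. Then $\beta[n+1]<s_n1\leq s_{n+1}\leq\beta[n+1]$, a contradiction. \ep

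\begin{Pro}\label{analytic}
Suppose that $K$ is non-regular and that $\Tr(K)$ has a ladder. For every $A\subseteq X^\om$ in $\Si^1_1(K)$, the game $G(A)$ is simulated by $G(L')$ for some $L'\in\BK$. Consequently, $\Det(\BK)$ holds iff $K^\sharp$ exists.
\end{Pro}

\proo Let $T$ be a tree for $A$ as in Section 2. For $w\in X^n$, let $S(w)$ be the set of binary words of length $n$ of the form $0^{y_1}1\ldots0^{y_k}1\,0^j$, with $k,j\geq0$ and $(w[k],y_1\ldots y_k)\in T$. If $s\in S(w)$, then $s[m]\in S(w[m])$ for all $m\leq n$. Moreover, $x\in A$ iff some $\beta$ with infinitely many $1$'s satisfies $\beta[n]\in S(x[n])$ for all $n$.

We define rules $\rho$ over the disjoint union of $X$, $\Lambda$ and three brackets $\langle_0$, $\langle_1$, $\rangle$. In round $n$, the player due to move in $G(A)$ writes $x(n)\in X$. Then, for each $s\in S(x[n])$ in increasing order, Player 2 writes an \emph{item}
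$$\langle_{s(n)}\ p_s\ \rangle .$$
He chooses $p_s\in\Lambda^\star$ letter by letter, subject only to the condition that $p_{s[1]}\ldots p_{s[n]}$ be a trace. The words $p_{s[m]}$, $m<n$, were written in earlier rounds, so these rules are well defined and recursive in $K$.

Player 1 wins if there are only finitely many rounds, that is, if some item is never completed. She also wins if one can select one item in each round so that infinitely many selected items begin with $\langle_1$ and, for every $n$, the concatenation of the first $n$ selected words is a trace. The first condition is regular. The second is checked by a $K$-automaton that guesses the selection and uses the selected letters of $\Lambda$ in its transitions. So we have a game $G(\rho,L)$ with $L\in\BK$. We show that it simulates $G(A)$.

Suppose that Player 2 has a winning strategy. It completes all items, so it induces a strategy in $G(A)$. If a resulting word $x$ were in $A$, with witness $\beta$, then selecting the item indexed by $\beta[n]$ in round $n$ would show that Player 1 wins. So the induced strategy is winning.

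Suppose that Player 1 has a winning strategy. She uses it in $G(A)$ by imagining that Player 2 always takes $p_s=t_s$, where $(t_s)$ is a ladder. This is legal by (L1). Since she wins, there are $s_n\in S(x[n])$, infinitely many of them ending in $1$, such that all the words $t_{s_1}\ldots t_{s_n}$ are traces. By (L2), Lemma \ref{limit} applies. It gives $\beta$ with infinitely many $1$'s and $\beta[m]\in S(x[m])$ for all $m$. Hence $x\in A$.

Proposition \ref{rules} now gives $L'$. The last assertion follows from $\BK\subseteq\Si^1_1(K)$ and Theorem \ref{MH}. \ep

The ladder occurs only in a strategy, and not in the definition of the game. So it need not be computable from $K$.

We shall build ladders level by level. Let $P$ be non-empty and prefix-closed. A \emph{configuration} is a non-empty quotient of $P$; it is again a prefix-closed set of words. For a configuration $c$ and $t\in c$, put $c\cdot t=t^{-1}c$, and call this configuration \emph{reachable} from $c$. For a set $D$ of configurations, put $D\cdot t=\{c\cdot t\mid c\in D,\ t\in c\}$.

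Suppose that the words $t_s$ with $|s|\leq n$ have been chosen and satisfy (L1). For $|s|=n$, put $c_s=P\cdot t_{s[1]}\ldots t_s$. Let $D_s$ be the finite set of all configurations $P\cdot t_{s_1}\ldots t_{s_n}$ with $|s_k|=k$ and $s_n=s$. In particular $c_\lambda=P$ and $D_\lambda=\{P\}$. Say that level $n$ is \emph{separated} if for each $s$ of length $n$ there is a word $e_s\in c_s$ that belongs to no member of any $D_{s'}$ with $s'>s$. Level $0$ is separated.

To obtain a ladder it suffices to perform the following step for every $n$:
\begin{quote}
$(\ast)$ Given a separated level $n$, choose such words $e_s$, and words $t_{s0},t_{s1}\in c_s$ beginning with $e_s$, so that level $n+1$ is separated.
\end{quote}
Indeed, (L1) is preserved. If $t_{s_1}\ldots t_{s_{k+1}}\in P$ and $s=s_{k+1}[k]$, then $e_s$ belongs to a member of $D_{s_k}$. So $s_k\leq s$, which is (L2).

\begin{lem}\label{ladder}
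If $K$ is persistent, then $P=\Tr(K)$ has a ladder.
\end{lem}

\proo Every configuration contains exactly one annotation of each word of $\Gas$. Hence distinct configurations are incomparable under inclusion. The configuration reached by the trace of a word $w$ determines $w^{-1}K$, except for the membership of $\lambda$. Let $u$ witness persistence, and let $C$ be the set of configurations reached by the traces of the words $uv$. Then $C$ is closed under reachability, and infinitely many configurations are reachable from each of its members.

\medskip\noindent\emph{Claim 1. For every configuration $c$ and finite set $D$ of configurations, there is $h\in c$ with $D\cdot h\subseteq\{c\cdot h\}$.}

We may assume $c\in D$. Choose $h\in c$ minimizing the size of $D\cdot h$. If some $d\in D\cdot h$ differed from $c\cdot h$, we could take $t\in(c\cdot h)\setminus d$. Then $ht\in c$ and $D\cdot ht$ would be smaller.

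\medskip Call a sequence of configurations $c_1,\ldots,c_N$ \emph{triangular} if $c_j\not\subseteq\bigcup_{i>j}c_i$ for every $j$.

\medskip\noindent\emph{Claim 2. Every infinite set $E$ of configurations contains triangular sequences of every length.}

Choose $v\in\Gas$ that is annotated differently in two members of $E$. Some annotation of $v$ is shared by all members of an infinite set $E'\subseteq E$. Some $c_1\in E$ contains another annotation of $v$, which then belongs to no member of $E'$. Continue inside $E'$.

\medskip\noindent\emph{Claim 3. For all $d_1,\ldots,d_N\in C$ there is a triangular sequence $c_1,\ldots,c_N$ with $c_j$ reachable from $d_j$.}

Replace each $d_j$ by a configuration reachable from it, so as to minimize the number of distinct values among the $d_j$. After this, no configuration is reachable from two distinct values, since otherwise both values could be replaced by it. For each value $d$, use Claim 2 to choose the $c_j$ with $d_j=d$ among the configurations reachable from $d$, so that they form a triangular sequence.

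Fix $j$. There is $t\in c_j$ that lies in no $c_i$ with $i>j$ and $d_i=d_j$. Apply Claim 1 to $c_j\cdot t$ and $\{c_1,\ldots,c_N\}\cdot t$, obtaining $h$. If $th\in c_i$, then $c_i\cdot th=c_j\cdot th$, so $d_i=d_j$, and therefore $i\leq j$. As $th\in c_j$, this proves the claim.

\medskip We now perform $(\ast)$, maintaining $D_s=\{c_s\}$, and $c_s\in C$ for $s\neq\lambda$. For $n=0$, let $e_\lambda$ be the trace of $u$. For $n\geq1$, use Claim 1 to lengthen each $e_s$ within $c_s$ so that
$$\{c_{s'} : |s'|=n\}\cdot e_s=\{c_s\cdot e_s\}.$$
Lengthening preserves the defining property of $e_s$, because configurations are prefix-closed. Apply Claim 3 to the configurations $d_{si}=c_s\cdot e_s$, listed in the increasing order of the words $si\in\{0,1\}^{n+1}$. We get a triangular sequence $c_{si}=d_{si}\cdot p_{si}$. Put $t_{si}=e_sp_{si}$. Then $D_{si}=\{c_{si}\}$, so level $n+1$ is separated. \ep

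A persistent language is non-regular. So Lemma \ref{ladder}, Proposition \ref{analytic} and Theorem \ref{MH} give our main result.

\begin{theorem}\label{main}
For every persistent language $K$,
$$\Det(\BK)\iff\Det(\Si^1_1(K))\iff K^\sharp\mbox{ exists}.$$
\end{theorem}

Example \ref{ex}(a) gives back the theorem of \cite{Fin13} on real-time $1$-counter games. By (b) and (c), the counter can be replaced by any infinite finitely generated group, or by any fixed tape that is not ultimately periodic. For oracles we get a complete and uniform answer.

\begin{theorem}\label{oracle}
For every language $K\subseteq\Gas$,
$$\Det({\bf O}(K)_\om)\iff K\mbox{ is regular or }K^\sharp\mbox{ exists}.$$
Moreover, from $\Ga$ alone one can construct an automaton with oracle whose game, for every oracle $K\subseteq\Gas$, is determined iff $K$ is regular or $K^\sharp$ exists.
\end{theorem}

\proo If $K$ is regular, all the winning sets are regular and the games are determined. Otherwise $\widehat K$ is persistent and Turing equivalent to $K$, and Theorem \ref{main} applies.

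For the last assertion, apply the construction of Proposition \ref{analytic} to the storage $\widehat K$ and the set $A=H_K$. The automaton for $L$ does not depend on $K$, and one oracle Turing machine computes $\rho$ from $\widehat K$ for all $K$. Since $\lambda\notin\widehat K$, the proof of Proposition \ref{rules} builds the automaton for $L'$ from these two finite objects alone. If $K$ is non-regular and the game of this automaton is determined, then so is $G(H_K)$, and $K^\sharp$ exists. The converse follows from the first assertion. \ep

For instance, the ability to ask whether the number of marks made since the last query is a factorial already makes determinacy equivalent to the existence of $0^\sharp$.

\section{Gale-Stewart games with an arbitrary storage}

We now turn to storages that can be destroyed. The simplest case is that of a prefix-closed $K$. Such a language describes partial instructions, as for a stack or a queue, and the test tells whether all of them have succeeded so far.

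\begin{defi}
A non-empty prefix-closed language $K$ is recurrent if for every $u\in K$ there is $v$ with $(uv)^{-1}K=K$. A triangle of size $N$ in $K$ consists of words $u_1,v_1,\ldots,u_N,v_N$ such that $u_jv_j\in K$ for all $j$, and $u_iv_j\notin K$ whenever $i>j$.
\end{defi}

\begin{theorem}\label{fatal}
Let $K$ be recurrent.
\begin{enumerate}
\item[(1)] If $K$ has arbitrarily large triangles, then $\Det(\BK)$ holds iff $K^\sharp$ exists.
\item[(2)] Otherwise every member of $\BK$ is Borel, and $\Det(\BK)$ holds.
\end{enumerate}
\end{theorem}

\proo (1) The words $u_j$ of a triangle have distinct quotients, so $K$ is non-regular. A ladder for $K$ becomes a ladder for $\Tr(K)$ when all letters are annotated with $1$. By Proposition \ref{analytic}, it is enough to perform $(\ast)$ for $P=K$. By recurrence, every configuration is reachable from every other.

Suppose first that no finite union of configurations includes all configurations. We choose the words $t_r$, $|r|=n+1$, in decreasing order of $r$. When we come to $r=si$, the finite sets $D_{r'}$ with $r'>r$ are already defined. Take a configuration $c$ not included in the union of their members, and extend $e_s$ to a word $t_r$ with $c_s\cdot t_r=c$. Level $n+1$ is then separated.

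Suppose now that every configuration is included in $\bigcup D$, for some finite set $D$ of configurations. Choose $v$ such that $D\cdot v$ is non-empty and as small as possible. A word belonging to one member of $D\cdot v$ but not to another would contradict minimality. So $D\cdot v=\{m\}$, where $m=d\cdot v$ for some $d\in D$. It follows that $v^{-1}c\subseteq m$ for every configuration $c$.

A triangle of size $2^{n+1}$ gives configurations $c_r$, $|r|=n+1$, with $c_r\not\subseteq\bigcup_{r'>r}c_{r'}$. For $r=si$ put $t_r=e_s\,p\,v\,q$, where $c_s\cdot e_sp=d$ and $m\cdot q=c_r$. Then $c_s\cdot t_r=c_r$, and every member of $D_r$ is included in $q^{-1}m=c_r$. So level $n+1$ is separated.

\medskip (2) Suppose that triangles have size at most $N$, and let $\mathcal A$ be a $K$-automaton. After one negative answer, all answers are negative. Hence the words accepted by a run containing a negative answer form a countable union of regular $\om$-languages, which is Borel. We may therefore delete the transitions with answer $0$. A run is now a path of transitions whose tape content stays in $K$.

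We prune the tree of runs, in the manner of the reduced split trees of \cite{KW}. The \emph{profile} of a run is the binary word marking its steps that enter $F$. The \emph{quotient} of a finite run with tape content $u$ is $u^{-1}K$.

Fix an input $x$, and let $R_0$ consist of the empty run. Given $R_n$, list all runs on $x[n+1]$ that extend a member of $R_n$ by decreasing profile, breaking ties in a fixed way. Put a run in $R_{n+1}$ iff its quotient is not included in the union of the quotients of the earlier runs of the list with the same last state. The runs kept with a given last state, taken in reverse order, yield a triangle. So $|R_n|\leq N|Q|$, and the tree $\bigcup_nR_n$ has finitely many infinite branches.

We claim that if $x$ has an accepting run $\pi$, then one of these branches is accepting. Call $r\in R_n$ \emph{suitable} if $r$, followed by the transitions of $\pi$ after step $n$, is a run. The empty run is suitable. Let $r\in R_n$ be suitable, and let $r'$ be its extension by the next transition of $\pi$. Each finite prefix of the word that $\pi$ writes after step $n+1$ lies in the quotient of $r'$. So it lies in the quotient of a member of $R_{n+1}$ that has the same last state and is listed no later than $r'$. These quotients are prefix-closed and finite in number, so one of them contains all those prefixes. Thus $R_{n+1}$ contains a suitable run whose profile is at least that of $r'$.

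Iterating, we get runs $r_n\in R_n$ whose profiles satisfy $s_{n+1}\geq s_nf(n+1)$, where $f$ is the profile of $\pi$. Lemma \ref{limit} gives $\beta$ with infinitely many $1$'s such that each $\beta[n]$ is the profile of a member of $R_n$. By K\"onig's Lemma some branch has profile $\beta$, which proves the claim.

The set $R_n$ depends only on $x[n]$. So the pairs formed by an input and an accepting branch of its tree make up a Borel set with finite sections. Its projection $L(\mathcal A)$ is Borel by the Lusin-Novikov theorem. \ep

\begin{Rem}\rm
Let $M$ be the set of words over $\{a,b\}$ with different numbers of $a$'s and $b$'s, and let $K$ be the set of prefixes of words of $(M\$)^\star$. Then $K$ is recurrent and non-regular. Its configurations correspond to the integers, and a word that belongs to one of them belongs to all but at most one. So triangles have size at most $2$, and all members of $\BK$ are Borel. Hence persistence cannot be weakened to non-regularity in Theorem \ref{main}. Also, automata with oracle $M$ that block on a negative answer to a query accept only Borel sets, so both answers are needed in Theorem \ref{oracle}.
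\end{Rem}

Our last result needs no hypothesis on $K$. We use the classical theorem that $\om_1^{{\bf L}[z]}<\om_1$ iff every uncountable $\Pi^1_1(z)$ set of reals has a non-empty perfect subset, see \cite[\S14]{Kan}.

\begin{theorem}\label{general}
Let $K$ be any language.
\begin{enumerate}
\item[(1)] If $\Det(\BK)$ holds and $\BK$ contains a non-Borel set, then $\om_1^{{\bf L}[K]}<\om_1$.
\item[(2)] $\Det(\BK)$ holds in ${\bf L}[K]$ iff all members of $\BK$ are Borel.
\end{enumerate}
\end{theorem}

\proo (1) Let $L\in\BK$ be non-Borel. Then $K$ is non-regular. Let $Z\subseteq\{0,1\}^\om$ be in $\Pi^1_1(K)$. Take trees $T,T'$ recursive in $K$ such that $z\in Z$ iff $T_z$ is well-founded, and $y\notin L$ iff $T'_y$ is well-founded. Since $L$ is not Borel, the ranks of the trees $T'_y$, $y\notin L$, are unbounded in $\om_1$. Hence $z\in Z$ iff there are $y\notin L$ and a strictly monotone map from $T_z$ to $T'_y$.

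Through a recursive enumeration of $\om^{<\om}$, a word $e=0^{k_1}10^{k_2}1\ldots$ codes a map from $\om^{<\om}$ to itself. If this map fails to send $T_z$ into $T'_y$ in a strictly monotone way, the failure is visible on finite prefixes of $z$, $y$ and $e$. So there is a set of \emph{consistent} triples, recursive in $K$, such that a word $e$ with infinitely many $1$'s codes a map of the required kind iff all the triples $(z[n],y[n],e[n])$ are consistent.

We use an unfolded perfect set game, see \cite[\S21]{Kec}. In round $n$, Player 2 writes $y(n)$, $e(n)$, a finite binary word $w_n$ and an end marker. Then Player 1 writes a bit $b_n$. Disjoint alphabets are used for these different kinds of moves. Put $z=w_1b_1w_2b_2\ldots$ If $(z[n],y[n],e[n])$ is inconsistent after round $n$, the rules allow only an error letter from then on. Player 1 wins if only finitely many $1$'s of $e$ are written, or if $y$ is infinite and belongs to $L$.

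The rules are recursive in $K$, and the winning set is the union of a regular set and a padding of $L$. By Proposition \ref{rules}, this game is determined. In a play won by Player 2, all rounds are completed and $z\in Z$. So a winning strategy for him gives a continuous injection $(b_n)_{n\geq1}\mapsto z$ of $\{0,1\}^\om$ into $Z$, and $Z$ has a non-empty perfect subset.

Suppose that Player 1 has a winning strategy $\sigma$. Let $z\in Z$, with witnesses $y\notin L$ and $e$. Call a position reached after $n\geq0$ complete rounds \emph{good} if it follows $\sigma$ and agrees with $z$, $y$ and $e$. The initial position is good. Some good position $p$, say after $n$ rounds, has no good extension by one round, since otherwise Player 2 could defeat $\sigma$. Let $z[m]$ be the part of $z$ written at $p$. For every $k\geq m$, if Player 2 continues from $p$ with $y(n+1)$, $e(n+1)$ and the word $z(m+1)\ldots z(k)$, then $\sigma$ must answer $1-z(k+1)$. So $z$ can be recovered, letter by letter, from $\sigma$ and the triple $(p,y(n+1),e(n+1))$. There are countably many such triples, so $Z$ is countable.

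Thus every uncountable $\Pi^1_1(K)$ set has a non-empty perfect subset, and (1) follows.

\medskip (2) Apply (1) and Borel determinacy inside ${\bf L}[K]$. In that model, $\Det(\BK)$ holds iff all members of $\BK$ are Borel. It remains to show that the latter statement is absolute between ${\bf L}[K]$ and the universe.

Let $\mathcal A$ be a $K$-automaton and $r$ a finite run on a prefix of $x$. Let $T(x,r)$ be the tree with root $r$ whose other nodes are the proper finite extensions of $r$ on $x$ that end in $F$, ordered by extension. It is well-founded iff no accepting run on $x$ extends $r$. We claim that $\BK$ contains a non-Borel set iff some $\mathcal A$ has the following property:
\begin{quote}
$(\dagger)$ every countable ordinal is the rank of the root of some well-founded $T(x,r)$.
\end{quote}

If $L(\mathcal A)$ is not Borel, these ranks are unbounded already for the empty run $r$. Every ordinal below the rank of a root is the rank of another node $r'$, which is the root of $T(x,r')$. So $(\dagger)$ holds. Conversely, assume $(\dagger)$. There are countably many finite runs, so the ranks are unbounded for one fixed $r$. The set of words having an accepting run that extends $r$ is in $\BK$, since $r$ can be stored in the finite control. By boundedness, this set is not Borel.

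For a real $a$ coding a well-ordering, the statement that a tree has the rank coded by $a$ is $\Si^1_1$: it asserts the existence of strictly monotone maps in both directions between this tree and the tree of descending sequences of $a$. Hence $(\dagger)$ is $\Pi^1_2(K)$, and it is absolute for each $\mathcal A$ by Shoenfield's theorem. \ep

\begin{Rem}\rm
Fix an algorithm deciding $K$. If ZFC proves $\Det(\BK)$, then it proves that this statement holds in ${\bf L}$. So by Theorem \ref{general}, ZFC proves $\Det(\BK)$ if and only if it proves that every $K$-automaton accepts a Borel set.
\end{Rem}

\section{Concluding remarks}

The large cardinal strength of $1$-counter games does not come from any special property of counters. It appears with every non-regular oracle and, more generally, with every persistent storage.

Two questions are left open. First, let $K$ be neither persistent nor recurrent, and suppose that $\BK$ contains a non-Borel set. We have shown that $\Det(\BK)$ follows from the existence of $K^\sharp$ and implies $\om_1^{{\bf L}[K]}<\om_1$. We do not know whether it can be strictly weaker than the existence of $K^\sharp$. Second, Lemma \ref{counters} relies on both players contributing to the same word, so our proof does not apply to Wadge games. We do not know whether the Wadge determinacy theorem of \cite{Fin13} extends to every non-regular oracle.

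\end{document}
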